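\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repmain}{Theorem \ref{main}}
\newtheorem*{repkey}{Proposition \ref{key}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\G}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Fix}{\operatorname{Fix}}

\title[The Boundary of Outer Space of a RAAG]{The Boundary of Outer Space of a Homogeneous Right-angled Artin Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen and Lustig, and Bestvina and Feighn, identified the closure of Outer Space in $\bbP^\infty$ with the set of very small actions of $F_n$ on $\R$-trees. Spaces of actions of a right-angled Artin group $\AG$ on rectangle complexes are also known to have compact closure. Vijayan asked what the boundary points are, and suggested actions on measured wall spaces.

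We define very small actions of $\AG$ on measured wall spaces by three conditions on walls and their stabilizers. For $\G$ homogeneous of any dimension, and more generally whenever no edge of $\G$ has a separating link, we prove that their length functions make up exactly the closure of unreduced untwisted Outer Space.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a finite simplicial graph with vertex set $V$. The right-angled Artin group (RAAG) $\AG$ is generated by $V$, with relations saying that adjacent vertices commute. Much of the work on $Out(\AG)$ takes as its model the case of a graph without edges, where $Out(F_n)$ acts on the Outer Space of Culler and Vogtmann \cite{CV}.

Three theorems govern the compactification of Outer Space. Culler and Morgan \cite{CM} proved that its points are determined by their translation length functions, and that the projectivized length functions have compact closure in $\bbP^\infty$. The third theorem says what the closure is. An action of $F_n$ on an $\R$-tree is \emph{very small} if arc stabilizers are trivial or maximal cyclic and tripod stabilizers are trivial. By work of Cohen and Lustig \cite{CL} and Bestvina and Feighn \cite{BF}, completed and extended to free products by Horbez \cite{H}, the closure consists exactly of the very small actions. One can therefore recognize a boundary point without producing a sequence that converges to it.

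The first two theorems have analogues for RAAGs. For connected triangle-free graphs these are due to Charney and Margolis \cite{ChM} and Vijayan \cite{V}. Charney, Stambaugh and Vogtmann \cite{CSV} built an Outer Space for the untwisted automorphisms of any RAAG, and Beyrer and Fioravanti \cite{BeF} proved both analogues for its $l_1$ length functions when $\AG$ is not a direct product. Vijayan asked for a description of the boundary points, and proposed measured wall spaces as the replacement for $\R$-trees. Some necessary conditions have since been found. Boundary points come from actions on median spaces of finite rank \cite{BeF}, and Fioravanti \cite{F1,F2} restricted the stabilizers in limits of untwisted automorphisms, showing in particular that arc stabilizers of limit trees are centralizers. To our knowledge, conditions that are also sufficient were not known. This paper proves an analogue of the third theorem.

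Recall that $\G$ is \emph{homogeneous of dimension $1$} if it is non-empty and has no edges, and \emph{homogeneous of dimension $n>1$} if it is connected and all vertex links are homogeneous of dimension $n-1$. This is the class of graphs proposed in \cite{V}. We need only the following weaker condition.
\begin{equation}\tag{$*$}
\text{For every edge $ab$, the graph $\G\setminus(\lk(a)\cap\lk(b))$ is connected.}
\end{equation}

As in the free case, we allow separating edges. Our space $\cO(\AG)$ consists of the projectivized $l_1$ length functions of blow-ups of Salvetti complexes with untwisted markings (Definition~\ref{blowup}). For a free group it is the usual unreduced Outer Space. In general, collapsing the separating walls of a blow-up gives a complex of \cite{CSV} (Remark~\ref{reduced}).

A parabolic subgroup $P$ has normalizer $P\times P^\perp$. We call a nontrivial parabolic subgroup $F$ a \emph{type} if it is free and $F^{\perp\perp}=F$. An action on a measured wall space is \emph{very small} if almost every wall has a type $F$ and the following hold (Definition~\ref{vs}).
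\begin{itemize}
\item The stabilizer of the wall is $F^\perp$, or a centralizer $\langle g\rangle\times F^\perp$ with $g\in F$.
\item No three walls with the same stabilizer of the second kind face one another.
\item Walls of types $F$ and $F'$ cross only if $F'\subset F^\perp$.
\end{itemize}
For $F_n$ the only type is $F_n$, and we recover very small trees. If $\G$ is homogeneous of dimension 2, then $F$ and $F^\perp$ are, up to conjugacy, the free groups on the two sides of a maximal complete bipartite subgraph.

\begin{repmain}
Let $\G$ satisfy $(*)$; for example, let $\G$ be homogeneous of any dimension. The closure of $\cO(\AG)$ in $\bbP^\infty$ is compact, and it consists exactly of the projectivized nonzero length functions of very small actions of $\AG$ on measured wall spaces.
\end{repmain}

The harder inclusion is the following approximation statement.

\begin{repkey}
If $\G$ satisfies $(*)$, the length function of any very small action of $\AG$ is a limit of length functions of blow-ups.
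\end{repkey}

Like \cite{BeF}, and unlike \cite{ChM,V}, we use $l_1$ lengths and untwisted markings throughout. Section~4 lists what this leaves open.

A very small action contains a very small $F$-tree $Y_F$ for every type $F$. We first show that these trees are arranged according to one of finitely many blow-ups, which we call templates. This step combines Dunwoody's idea of resolving an action by tracks \cite{D}, the construction of \cite{CSV}, and a version of Vijayan's bound on distances between minsets. It also yields that limits of blow-ups are very small.

The trees $Y_F$ cannot be approximated separately, because $Y_F$ and $Y_{F'}$ share the subtree $Y_{F\cap F'}$. We need to extend approximations that have already been chosen on subtrees, and the subgroups acting on those subtrees need not be elliptic, as they are in \cite{H}. We prove such an extension theorem by a folding argument in the spirit of Stallings \cite{St}. It uses Levitt's decomposition of very small trees and the observation, familiar from \cite{CL}, that an arc fixed by $g$ can be approximated by part of an axis of $g$. The approximating trees are then inserted into the template one type at a time.

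\section{Preliminaries}

Write $G=\AG$. For $S\subset V$, let $A_S$ be the subgroup generated by $S$, and let $S^\perp$ be the set of vertices adjacent to all of $S$. A \emph{parabolic subgroup} is a conjugate $P=gA_Sg^{-1}$, and we put $P^\perp=gA_{S^\perp}g^{-1}$. For $g\in G$ we put $g^\perp=P^\perp$, where $P$ is the smallest parabolic subgroup containing $g$.

We use the following standard facts \cite{AM,Se}. The normalizer of $P$ is $P\times P^\perp$, and $P$ determines $S$. Parabolic subgroups are closed under roots, their intersections are parabolic, and their chains have bounded length. A parabolic subgroup contained in $A_S$ is conjugate within $A_S$ to some $A_{S'}$ with $S'\subset S$. In particular, a parabolic subgroup of $P\times P^\perp$ is the product of its intersections with the two factors.

A \emph{type} is a nontrivial free parabolic subgroup $F$ with $F^{\perp\perp}=F$. Types $F,F'$ are \emph{orthogonal} if $F'\subset F^\perp$; this relation is symmetric. The facts above have these consequences.
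\begin{itemize}
\item A nontrivial intersection of types is a type.
\item The types $E\subset F$ form finitely many $F$-conjugacy classes. Each is a free factor of $F$, hence malnormal in $F$, and satisfies $F\cap E^\perp=1$.
\item No type contains conjugates of two orthogonal types.
\item If $1\ne g\in F$ is not a proper power, its centralizer is $\langle g\rangle\times g^\perp$. This subgroup is closed under roots.
\end{itemize}
\emph{Untwisted} automorphisms are products of inversions, graph automorphisms, folds and partial conjugations \cite{CSV}. They permute the types and commute with $F\mapsto F^\perp$. Indeed, a fold or partial conjugation sends each $A_{S^\perp}$ to a conjugate, and $F^\perp$ is the only subgroup in its conjugacy class that normalizes $F$.

\begin{lemma}\label{star}
Homogeneous graphs satisfy $(*)$. If $\G$ satisfies $(*)$, then $S^\perp$ spans no edge whenever $\G\setminus S$ is disconnected or $S$ is the link of a vertex.
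\end{lemma}

\begin{proof}
Let $\G$ be homogeneous of dimension $n\geq2$. By induction, its maximal cliques have $n$ vertices, and any two are joined by a chain of maximal cliques in which neighbors share $n-1$ vertices. The link of an edge contains no clique on $n-1$ vertices, so its complement is connected.

Assume $(*)$, and let $ab$ be an edge in $S^\perp$. Then $\G\setminus S$ is obtained from $\G\setminus(\lk(a)\cap\lk(b))$ by adding neighbors of $a$, so it is connected. Finally, if $\G\setminus\lk(u)$ is connected then $\lk(u)^\perp=\{u\}$.
\end{proof}

\emph{From now on, until Section~4, we assume $(*)$.}

We turn to measured wall spaces \cite{CDH}. Let $\Omega$ be a non-empty countable $G$-set. A \emph{wall} is a partition $\{\h,\h^*\}$ of $\Omega$ into two non-empty \emph{sides}. Two walls \emph{cross} if all four intersections of their sides are non-empty. The walls form a locally compact space, in which the walls separating two given points form a compact open set. An \emph{action on a measured wall space} is given by a $G$-invariant Borel measure $\mu$ on this space for which
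\[d(x,y)=\mu\{W: W\text{ separates }x\text{ from }y\}\]
is always finite. Its \emph{length function} is $\ell(g)=\lim d(x,g^nx)/n$. We regard $\ell$ as a point of $\R^G$ with the product topology, and write $\bbP^\infty$ for the projectivization of $\R^G$.

\begin{definition}\label{vs}
The action is \emph{very small} if there are an invariant conull Borel set $\W$ of walls and an equivariant Borel assignment of a type $F_W$ to each $W\in\W$ with the following properties.
\begin{enumerate}
\item[(V1)] The stabilizer of $W$ preserves each side. It is either $F_W^\perp$ or $\langle g\rangle\times F_W^\perp$, where $1\neq g\in F_W$ is not a proper power and $g^\perp=F_W^\perp$.
\item[(V2)] No three distinct walls with the same type and the same stabilizer of the second kind have pairwise disjoint sides.
\item[(V3)] Walls that cross have orthogonal types.
\end{enumerate}
\end{definition}

We call two walls orthogonal if their types are.

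The vertex set of a CAT(0) rectangle complex is a measured wall space, in which each hyperplane has mass equal to its width. We use freely the basic theory of these complexes, including the construction of a complex from a partially ordered set of sides \cite{R,S}.

\begin{definition}\label{blowup}
A \emph{blow-up} is a CAT(0) rectangle complex $X$ on which $G$ acts by cellular isometries, with finitely many orbits of walls, so that the following hold.
\begin{enumerate}
\item[(B1)] The stabilizer of each wall $W$ preserves its sides and equals $F_W^\perp$ for a type $F_W$.
\item[(B2)] Two walls cross if and only if they are orthogonal.
\item[(B3)] Collapsing some orbits of walls gives, combinatorially, the universal cover of the Salvetti complex, with its action precomposed by an untwisted automorphism.
\end{enumerate}
The walls that survive the collapse in (B3) are called \emph{Salvetti walls}. The \emph{type} of an edge is the type of its wall. Let $\cO(\AG)\subset\bbP^\infty$ be the set of projectivized length functions of blow-ups.
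\end{definition}

The action on a blow-up is free by (B3). It is also cocompact. Indeed, there are finitely many conjugacy classes of tuples $(F_1,\dots,F_r)$ of pairwise orthogonal types. The walls of type $F_i$ form finitely many $F_i$-orbits, and each is preserved by the other $F_j$. So there are finitely many orbits of families of pairwise crossing walls, and hence of maximal cells.

The following walls of $G$ generalize the Whitehead partitions of \cite{CSV}. Given $L\subset V$, divide the letters $(V\setminus L)^{\pm1}$ into \emph{blocks}. A component $C$ of $\G\setminus L$ with more than one vertex gives one block $C^{\pm1}$, and an isolated vertex $u$ gives two blocks $\{u\}$ and $\{u^{-1}\}$. Reduced words for the same element differ by commutations, so the block of the first letter outside $L^{\pm1}$ is well defined. For a union $P$ of blocks, let
\[\h(L,P)=\{g\in G\setminus A_L:\text{the first letter of $g$ outside $L^{\pm1}$ lies in $P$}\}.\]
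This set is $A_L$-invariant. The edges of the Cayley graph that leave it are the edges $(l,la)$ with $l\in A_L$ and $a\in P$. Looking at the first letter outside $(L\cap L')^{\pm1}$ shows that
\begin{align}
\h(L,P)\cap\h(L',P')&=\emptyset &&\text{if } P\cap P'=P\cap L'^{\pm1}=P'\cap L^{\pm1}=\emptyset,\label{disj}\\
\h(L,P)&\subset\h(L',P') &&\text{if } P\cup(L\setminus L')^{\pm1}\subset P'.\label{nest}
\end{align}
The standard Salvetti wall through the edge $(1,u)$ has side $\h(\lk(u),\{u\})$.

Finally we collect facts about $\R$-trees. Arcs are always nondegenerate, and trees need not be minimal. A \emph{morphism} of trees is an equivariant map such that every arc is a finite union of arcs on which the map is isometric. If a morphism is not injective, it \emph{folds} two arcs: they meet only in their common initial point and are mapped isometrically onto the same arc.

A measured family of pairwise non-crossing walls defines a $0$-hyperbolic pseudometric on $\Omega$. It therefore gives a map from $\Omega$ to a complete separable $\R$-tree, the \emph{dual tree}, in which the convex hull of the image is dense. A point is \emph{generic} if it is interior to an arc, is not a branch point, and is not in the image of $\Omega$. Each generic point defines a wall, and length measure is carried to the given measure. On finite subsets of $\Omega$, this is just the uniqueness of the tree realizing a tree metric.

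Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Let $T^\omega$ be an ultralimit of free simplicial $F$-trees $T^k$, where $F$ is free and the base points have bounded displacement. If $g\ne1$ is elliptic in $T^\omega$, its fixed set is the limit of its axes. This is a line $\Lambda_g$, depending only on the maximal cyclic subgroup containing $g$. Axes of non-commuting elements $g,h$ overlap in at most the sum of their translation lengths, so $\Lambda_g\cap\Lambda_h$ contains no arc. In particular $T^\omega$ is very small.

\begin{theorem}\label{levitt}
Let a finitely generated free group have a very small action on a nondegenerate tree $T$.
\begin{enumerate}
\item \textup{(\cite[Theorem 5]{L}, \cite{GL})} If $T$ is minimal, it is a graph of actions. That is, it is obtained from a simplicial tree with finitely many orbits of edges, of positive length, by replacing the vertices with trees. The stabilizer of each vertex tree is finitely generated and acts on it with dense orbits.
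\item \textup{(\cite[\S2 and Lemma 4.2]{LL}, \cite[Lemma 3.1]{BFH})} Suppose orbits are dense, and let $y\in T$. Then arc stabilizers are trivial, and there are bases $\{a_i\}$ with $\sum d(y,a_iy)$ arbitrarily small. For any basis, the orbit map at $y$ sends each geodesic of the Cayley tree to a path within $\sum d(y,a_iy)$ of the segment joining its endpoints.
\end{enumerate}
\end{theorem}

We need two consequences of (2) for a very small tree $U$ with dense orbits. First, \emph{every arc of $U$ shares an arc with its translate by some nontrivial element}, since the minimal subtree is covered by translates of a finite tree of arbitrarily small length. Second, \emph{a morphism $f$ from $U$ to a very small tree is injective}. Indeed, applying (2) to $U$ and $f(U)$ gives $f([y,gy])\subset[f(y),gf(y)]$ for all $y$ and $g$, and by density this excludes folds.

\section{Results}

Let $(\Omega,\mu)$ be a very small action, and let $W=\{\h,\h^*\}\in\W$. By (V3), no translate of $W$ crosses $W$. So each $g\in G$ does exactly one of the following. It \emph{preserves} $W$; or it \emph{skewers} $W$, meaning that it maps one side properly into itself; or it \emph{points to} exactly one side, where $g$ points to $\h$ if $g\h^*\cap\h^*=\emptyset$. An element that points to $\h$ also points to every side containing $\h$.

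\begin{lemma}\label{elements}
After an invariant null set is removed from $\W$, the following hold.
\begin{enumerate}
\item If $g$ skewers $W$, then every $\langle g\rangle$-orbit passes exactly once from one side to the other, and no element commuting with $g$ points to a side. An element with an orbit on each side of $W$ preserves $W$.
\item Commuting elements never point to opposite sides. If $g$ points to $\h$, so do its nontrivial powers.
\item If $g$ skewers $W$, then $g^\perp\subset F_W^\perp$. If $s,u\in V$ are adjacent, and $s$ preserves $W$ while $u$ does not, then $s\in F_W^\perp$.
\item The walls that are skewered by $g$ and separate $x$ from $gx$ have measure $\ell(g)$, and $d(x,g^nx)-n\ell(g)$ is independent of $n\geq1$. The walls for which $g$ and $h$ point to opposite sides have measure at most $\ell(gh)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $g,x,q$, consider the walls with $g\h\subsetneq\h$, $q\in\h\setminus g\h$ and $\langle g\rangle x\subset\h$. The translates of this set by the positive powers of $g$ are disjoint, and all their walls separate $x$ from $q$. So the set is null. Removing these countably many sets gives the first assertion. Now let $s$ commute with $g$. Each side contains both $g^nx$ and $sg^nx=g^nsx$ for a suitable $n$, so $s$ points to neither side. An element with an orbit on each side neither skewers nor points.

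(2) If $g$ points to $\h$ and $h$ points to $\h^*$, then $gh\h\subsetneq\h\subsetneq hg\h$, so $gh\ne hg$. Thus if $g$ points to $\h$, then $g^n$ does not point to $\h^*$. It does not skewer $W$, by (1), and it does not preserve $W$, since stabilizers are closed under roots.

(3) Write $F=F_W$. A conjugate $s$ of a generator that normalizes $F$ lies in $F$ or in $F^\perp$. If it lies in $F$ and preserves $W$, then it generates the cyclic factor in (V1), so $s^\perp$ preserves $W$. This proves the second assertion.

For the first, let $s\in g^\perp$ be a conjugate of a generator; such elements generate $g^\perp$. The walls skewered by $g$ form an $s$-invariant set whose quotient by $\langle g\rangle$ has finite measure, by (1). There are countably many types. So by Poincar\'e recurrence, almost every such $W$ has a translate $g^as^bW$ of the same type, with $b\ne0$. The parabolic subgroup $F\times F^\perp$ then contains $g^as^b$, and hence $s$.

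Suppose $s\in F$. Since $g\in s^\perp$ does not preserve $W$, neither does $s$. So $s$ skewers $W$, by (1). The recurrence argument with the roles exchanged gives $g\in F\times F^\perp$. But $s^\perp\cap(F\times F^\perp)=F^\perp$, so $g$ preserves $W$, a contradiction. Thus $s\in F^\perp$.

(4) By (1) and (2), $d(x,g^nx)$ is $n$ times the measure of the first set, plus twice the measure of the walls for which $g$ points away from $x$. This proves the first sentence. Suppose $g$ points to $\h$ and $h$ points to $\h^*$. Then $gh$ skewers $W$, and $(gh)^n\h\subset g\h^*\subset\h$ for $n\geq1$. So both $g$ and $h$ point away from $(gh)^n\h$. Hence the set in question meets each $\langle gh\rangle$-orbit of walls at most once.
\end{proof}

For a type $F$, let $\W_F=\{W\in\W:F_W\subset F\}$. These walls do not cross one another. Let $Y_F$ be their dual tree and $\pi_F:\Omega\to Y_F$ the natural map. The group $F$ acts on $Y_F$, and $F^\perp$ acts trivially. Call $x\in\Omega$ \emph{$F$-central} if almost every wall separating two points of $Fx$ lies in $\W_F$.

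\begin{lemma}\label{trees}
Let $E,E'\subset F$ be types.
\begin{enumerate}
\item $Y_F$ is a very small $F$-tree.
\item $Y_E$ is naturally a closed $E$-invariant subtree of $Y_F$. Up to measure zero it consists of the points whose walls lie in $\W_E$, and $\pi_E$ is $\pi_F$ followed by the nearest point projection.
\item $Y_E$ contains every arc fixed by a nontrivial element of $E$. It contains $\pi_F(x)$ for every $E$-central point $x$.
\item If $Y_E\cap Y_{E'}$ contains an arc, then $E\cap E'\neq1$ and the arc lies in $Y_{E\cap E'}$. In particular, if $g\in F$ and $gY_E\cap Y_E$ contains an arc, then $g\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generic points defining a given wall form an interval, possibly a single point. So an element of $F$ fixes a generic point exactly when it preserves both sides of the wall. By (V1), the stabilizer in $F$ of almost every point is trivial or a maximal cyclic group $\langle g\rangle$, and in the latter case the wall has type $g^{\perp\perp}$. Together with (V2) this proves (1).

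Suppose $W\in\W_F$ lies between two walls of $\W_E$. Every element of $E^\perp$ has an orbit on each side of $W$, so $E^\perp\subset F_W\times F_W^\perp$. As $E^\perp\cap F=1$, we get $E^\perp\subset F_W^\perp$, that is, $W\in\W_E$. If $\mu(\W_E)>0$, it follows that the closed convex hull of the points with walls in $\W_E$ is the subtree required in (2). If $\mu(\W_E)=0$, then no element of $E$ is hyperbolic in $Y_F$, by Lemma~\ref{elements}(3), and no nontrivial element fixes an arc. So $E$ has a unique fixed point, which we identify with $Y_E$.

Statement (4) and the first half of (3) follow from (2) and the first paragraph. Let $x$ be $E$-central, and suppose $\pi_F(x)\notin Y_E$. Almost no wall along the arc from $\pi_F(x)$ to $Y_E$ separates points of $Ex$. So $E$ fixes this arc, contrary to the first half of (3).
\end{proof}

A blow-up $X$ is a very small action in which every wall has positive mass, so both lemmas apply to all its walls. We write $Y_F(X)$ for its trees.

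\begin{lemma}\label{product}
The $F$-central vertices of a blow-up $X$ span a convex subcomplex $R_F=Y_F(X)\times Z_F$. The walls crossing $Z_F$ are those with type orthogonal to $F$. Every edge of type $F$ lies in $R_F$.
\end{lemma}

\begin{proof}
Let $W$ be a wall whose type is neither contained in $F$ nor orthogonal to $F$. There are $h\in F$ and $g\in F^\perp$ that do not preserve $W$. Neither skewers $W$, by Lemma~\ref{elements}(3). They commute, so they point to the same side $\sigma(W)$, and this side is independent of both choices. A vertex is $F$-central exactly when it lies in every $\sigma(W)$.

Any two sides $\sigma(W),\sigma(W')$ meet, because some $h\in F$ preserves neither wall, and a $\langle h\rangle$-orbit has at most one point outside each side. Similarly $\sigma(W)$ meets every non-empty set that is invariant under $F$ or $F^\perp$. This includes both sides of each of the remaining walls. A vertex $x$ lies in all but finitely many $\sigma(W)$, since each exception separates $x$ from its image under one of finitely many generators of $F$. By the Helly property, $R_F=\bigcap\sigma(W)$ is non-empty and is crossed by all the remaining walls. It is a product by (B2).

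The edges dual to a wall of type $F$ form an $F^\perp$-invariant set. This set lies on one side of each $W$ as above, so it lies in $R_F$.
\end{proof}

We call the subtrees $Y_F(X)\times\{z\}$, for vertices $z$ of $Z_F$, the \emph{$F$-leaves} of $X$. They are $F$-invariant, so $F$ acts freely on $Y_F(X)$. The quotient is finite, since $\W_F$ consists of finitely many $F$-orbits.

We will need to add points to a very small action. Consider a Borel choice of a side for every wall of $\W$ that differs on a set of finite measure from the choice made by some point of $\Omega$. Call it \emph{consistent} if the chosen sides of non-orthogonal walls always meet. Adjoining a countable $G$-set of consistent choices to $\Omega$ changes neither the stabilizers nor $\ell$. It creates crossings only between orthogonal walls, so the action remains very small. In a blow-up, every consistent choice is already a vertex.

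Let $M(\ell)$ be the maximum of $\ell$ over the elements of word length at most 2.

\begin{proposition}\label{template}
There is a finite list of blow-ups, called \emph{templates}, with the following property. For every very small action, after adding points to $\Omega$, there are a template $X_0$ and an equivariant map $\rho$ from its vertices to $\Omega$ such that for each edge $xy$, of type $F$ say, the walls of $\W$ separating $\rho x$ from $\rho y$ lie in $\W_F$ and have measure at most $|V|\,M(\ell)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a base point.} Order $V$ and fix $p_0\in\Omega$. For each wall, take the first generator that points to one of its sides, and choose that side. If there is no such generator, choose the side containing $p_0$. This differs from $p_0$ only on walls separating $p_0$ from some $up_0$ with $u\in V$.

Suppose two chosen sides $\h,\h'$ are disjoint. At least one was chosen by a generator; say $\h$ was chosen by $u$, with $u$ as early as possible. Then $u$ points away from $\h'$, so $\h'$ was chosen by an earlier generator, a contradiction. So our choice is consistent. We call it $p$ and add its orbit to $\Omega$. The \emph{far side} of a wall is the side not containing $p$.

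\emph{Step 2: the walls of the template.} The \emph{components of $W$} are the components $C$ of the subgraph spanned by the generators pointing to the far side of $W$. Let $\partial C$ be the set of vertices outside $C$ with a neighbor in $C$, and put $N_C=(\partial C)^\perp$ and $L_C=N_C^\perp$.

By Lemma~\ref{elements}, a vertex of $\partial C$ neither points to a side of $W$ nor skewers $W$, and so it lies in $F_W^\perp$. Therefore
\[F_W\subset A_{N_C},\qquad A_{L_C}\subset F_W^\perp,\]
and $C$ is a component of $\G\setminus L_C$. The generator that chose the side of $W$ lies outside $C\cup L_C$. So $\G\setminus L_C$ is disconnected, and $A_{N_C}$ is a type by Lemma~\ref{star}.

For each $C$ that is a component of some wall, let $H_C$ be the wall of $G$ with side $\kk_C=\h(L_C,C^{\pm1})$. Its stabilizer is $A_{L_C}$, since this is the set of vertices of the Cayley graph that meet more than one edge cut by $H_C$. For $u\in V$, let $H_u$ be the standard wall with side $\h(\lk(u),\{u\})$; for this wall we use the notation $C=\{u\}$ and $L_C=\lk(u)$. Let $\mathcal H$ be the set of translates of all these walls. The \emph{core} of the translate by $g$ is the coset $gA_{L_C}$.

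\emph{Step 3: non-orthogonal walls of $\mathcal H$ do not cross.} Every edge cut by a wall of $\mathcal H$ meets its core. If two cores are disjoint, some standard wall separates them. Each side of that standard wall is connected and misses one core, so it lies in a side of the corresponding wall. Hence the two walls do not cross.

If the cores meet, translate them so that both contain $1$. Use the notation $C,L,N$ and $C',L',N'$, so that $N\not\subset L'$ and $N'\not\subset L$. Suppose $C'$ meets $L$. Then $(L\cup N)\setminus L'$ is a join of two non-empty graphs, so it lies in $C'$. Also $\partial C\not\subset L'$, since otherwise $L\subset L'$. Thus
\begin{equation}\label{dominant}
C'\cap L\ne\emptyset\quad\Longrightarrow\quad L\setminus L'\subset C',\quad C'\cap\partial C\ne\emptyset,\quad |C'|\geq2 .
\end{equation}
There are three cases.

If $C'\cap L=C\cap L'=\emptyset$, then $C$ and $C'$ are equal or disjoint. The sides are then nested or, by \eqref{disj}, disjoint.

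If exactly one of these intersections is non-empty, say $C'\cap L$, then $C\subset C'$ by \eqref{dominant}. The sides are nested in the same direction, by \eqref{nest}.

We claim that the intersections cannot both be non-empty. If they are, then by \eqref{dominant} $C$ and $C'$ are components of walls $W$ and $W'$. The far sides of these walls are not disjoint, since $C$ and $C'$ contain adjacent generators. They are not nested, since a vertex of $C$ preserves $W'$ and a vertex of $C'$ preserves $W$. So $W$ and $W'$ cross. By (V3), some edge of $\G$ joins $N$ to $N'$, and by Lemma~\ref{star}, $\G\setminus(L\cap L')$ is connected. By \eqref{dominant}, $C\cup C'$ is a union of its components, so $C\cup C'=V\setminus(L\cap L')$. The generator $w$ that chose the side of $W$ lies outside $C\cup L$, hence in $C'$. So the generator $w'$ that chose the side of $W'$ precedes $w$. By symmetry $w$ precedes $w'$, which proves the claim.

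\emph{Step 4: the template.} By Step 3, $\mathcal H$ with counting measure is very small. Order its sides by declaring $\h_1\leq\h_2$ if $\h_1\subset\h_2$ and the walls are not orthogonal. To check transitivity, suppose $\h_1\leq\h_2\leq\h_3$, with types $F_1,F_2,F_3$, and suppose $F_1$ and $F_3$ are orthogonal. An element of $F_3\setminus F_2^\perp$ preserves $\h_1$, so it points to $\h_2$. Likewise an element of $F_1\setminus F_2^\perp$ points to $\h_2^*$. These elements commute, contradicting Lemma~\ref{elements}(2).

Let $X_0$ be the cube complex dual to this ordered set, and let $o$ be the vertex defined by $1\in G$. Conditions (B1) and (B2) hold by construction. Orthogonal standard walls already cross in $G$, since each is skewered by an element that preserves the other. So collapsing the orbits of the $H_C$ gives (B3). There are only finitely many possibilities for the collection of sets $C$, and hence for $X_0$.

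\emph{Step 5: the map $\rho$.} Let $A(H_u)$ be the set of walls that are skewered by $u$ and separate $p$ from $up$. Let $A(H_C)$ be the set of walls having $C$ as a component. In both cases $A(H)\subset\W_{F_H}$, so we can extend $A$ equivariantly to $\mathcal H$. By Lemma~\ref{elements}(4), each $A(H)$ has measure at most $|V|\,M(\ell)$.

Define $\rho x$ by reversing the choice $p$ on the symmetric difference of the sets $A(H)$, taken over the walls $H$ separating $o$ from $x$. The walls separating $o$ from $uo$ are $H_u$ and the $H_C$ and $uH_C$ with $u\in C$. Their sets $A(H)$ partition the walls separating $p$ from $up$. So $\rho(uo)=up$, and $\rho$ is equivariant.

It remains to show that $\rho x$ is consistent. After translating, we may assume that no standard wall separates $x$ from $o$. If the core of a wall $H$ misses $1$, some standard wall separates it from $1$. That standard wall is not orthogonal to $H$, since it does not cut the core. So, as in Step 3, $H$ does not separate $x$ from $o$. Thus only the walls $H_C$ themselves can do so.

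Let $C,C'$ be components of non-orthogonal walls $W,W'$. Then $H_C$ and $H_{C'}$ are not orthogonal. By Step 3, if $C$ and $C'$ are disjoint, then $x$ does not lie in both $\kk_C$ and $\kk_{C'}$. Taking $W=W'$, we see that $\rho x$ chooses the far side of $W$ exactly when $x\in\kk_C$ for some component $C$ of $W$. We also see that $\rho x$ never chooses two disjoint far sides of non-orthogonal walls. Finally, suppose the far side of $W$ lies in that of $W'$. Each component $C$ of $W$ lies in a component $C'$ of $W'$, and then $\kk_C\leq\kk_{C'}$. So if $\rho x$ chooses the far side of $W$, it chooses that of $W'$. This proves consistency.
\end{proof}

The orbit $Fx$ of an $F$-central vertex lies in an $F$-leaf, so $\rho$ sends $F$-central vertices to $F$-central points. We can now prove one inclusion of the main theorem.

\begin{proposition}\label{limits}
Let $X_k$ be blow-ups whose length functions $\ell_k$ have $M(\ell_k)$ bounded. Then a subsequence of $\ell_k$ converges to the length function of a very small action.
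\end{proposition}

\begin{proof}
We may assume that all the $X_k$ have the same template $X_0$. Let $\Omega$ be its vertex set. Pull back the walls of $X_k$ to $\Omega$, discarding trivial partitions, to get a measure $\mu_k$. Let $\mu_{k,F}$ be the part coming from walls with type contained in $F$. These measures are uniformly bounded on compact sets, by Proposition~\ref{template}. After passing to a subsequence, they converge to measures $\mu$ and $\mu_F$ on all compact open sets. Distances converge, so length functions converge by Lemma~\ref{elements}(4). We show that $\mu$ is very small.

For $W$ in the support of $\mu$, let $F=F_W$ be the intersection of the types of the edges of $X_0$ cut by $W$. Finitely many edges suffice to give this intersection. The walls cutting those edges form a compact open neighborhood of $W$, and every wall of $X_k$ that pulls back into it has type contained in $F$. Hence $F$ is a type, $\mu=\mu_F$ near $W$, and $F^\perp$ preserves the sides of $W$. The stabilizer of $W$ normalizes $F$, so it is the product of $F^\perp$ with a subgroup of $F$.

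The dual tree of $\mu_F$ is a subtree of the ultralimit of the free trees $Y_F(X_k)$. Almost every $W$ with $F_W=F$ comes from a generic point $y$ of this dual tree. If $1\neq h\in F$ stabilizes $W$, then $h^2$ fixes $y$ and both directions at $y$. So an arc around $y$ lies in $\Lambda_h$. The stabilizer of $W$ in $F$ is then a maximal cyclic group $\langle g\rangle$, and it preserves the sides. Moreover $W$ is a limit of walls of $X_k$ on the axis of $g$, and these are preserved by $g^\perp$. So $F^\perp\subset g^\perp\subset\langle g\rangle\times F^\perp$, which gives $g^\perp=F^\perp$. This is (V1). Condition (V2) holds because $\Lambda_g$ is a line.

For (V3), let $W,W'$ be crossing walls in the support, with types $F,F'$. Nearby walls of $X_k$ cross, so $F$ and $F'$ contain orthogonal types. Hence no type contains both $F$ and $F'$. Suppose that $F$ and $F'$ are not themselves orthogonal.

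The wall $W$ cannot cut two adjacent edges of a square, since their types intersect trivially. So the edges it cuts are those dual to some set $\Delta$ of walls of $X_0$, all with types containing $F$. Define $\Delta'$ in the same way. Walls $H\in\Delta$ and $H'\in\Delta'$ are distinct and do not cross. Also $F_{H'}\not\subset F_H$, so $H'$ misses the $F_H$-leaf through any edge dual to $H$, and this leaf is $F$-invariant. If $H'$ separated two walls of $\Delta$, then $F$ would preserve $H'$ by Lemma~\ref{elements}(1), making $F$ and $F'$ orthogonal.

It follows that all edges cut by $W$ lie in one side $\h'$ of $W'$. Symmetrically, all edges cut by $W'$ lie in one side $\h$ of $W$. Then no edge leaves $\h^*\cap\h'^*$, so this set is empty. This contradicts the assumption that $W$ and $W'$ cross.
\end{proof}

For the other inclusion we need a way to modify blow-ups. Deleting the open edges of type exactly $F$ from $Y_F(X)$ leaves a forest, whose components we call the \emph{pieces} of $Y_F(X)$. Let $\Theta_F$ be the finite graph obtained by collapsing each piece to a point and taking the quotient by $F$.

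\begin{lemma}\label{collapse}
If an edge $e$ of $\Theta_F$ is not a loop, then collapsing the corresponding orbit of walls of $X$ gives a blow-up.
\end{lemma}

\begin{proof}
After applying an untwisted automorphism, we may assume that the action in (B3) is the standard one. Identify $G$ with the orbit of a vertex $p$ lying over $1$.

We first show that every wall $W$ other than a Salvetti wall has a translate that meets $G$ in a side $\h(L,P)$, where $A_L$ is its stabilizer and $P$ may be empty. Translate $W$ so that its type is $A_N$, and put $L=N^\perp$. By Lemma~\ref{product}, the edges dual to $W$ map into $A_N\times A_L$. Their image is $A_L$-invariant and crosses no wall of the first factor. So after a further translation it is $A_L$.

For a letter $a\notin L^{\pm1}$, the Salvetti wall $H_a$ over the edge $(1,a)$ therefore lies on one side of $W$. Let $P$ be the set of letters for which this is the side not containing $p$. Adjacent letters give crossing walls, so $P$ is a union of blocks. If a reduced word for $g$ begins with $la$, where $l\in A_L$, then $lH_a$ separates $gp$ from $W$. So $gp$ and $H_a$ lie on the same side of $W$, as required.

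Now collapse the orbit given by $e$. Conditions (B1) and (B2) persist. So does (B3), unless this is the orbit of a Salvetti wall $H_v$. In that case the axis of $v$ projects to a closed path in $\Theta_F$ that crosses $e$ once. Since $e$ is not a loop, the path crosses another edge. Thus $v$ skewers a wall $W$ of the same type that is not a Salvetti wall. The corresponding set $P$ must contain exactly one of $v^{\pm1}$, and $L=\lk(v)$.

Keep only the Salvetti walls and the orbit of $W$. If $P$ or its complement in $(V\setminus L)^{\pm1}$ is a single letter, the result is a subdivided Salvetti complex, in which $W$ can replace $H_v$. Otherwise $P$ is a side of a $\G$-Whitehead partition. The result is then the universal cover of the complex $\mathbb S^{\mathbf P}$ of \cite[\S3.1]{CSV}, since both complexes have the same walls in $G$ and the same crossings. By \cite[Lemma 3.2]{CSV}, collapsing $H_v$ in $\mathbb S^{\mathbf P}$ gives the Salvetti complex, with its marking changed by an untwisted Whitehead automorphism. So (B3) holds.
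\end{proof}

\begin{remark}\label{reduced}
Call a wall \emph{separating} if its edge separates $\Theta_F$. In the notation of the proof, $\pi_1(\Theta_F)$ is generated by the images of the $v$ with $\lk(v)=L$. So $W$ is non-separating exactly when $P$ contains just one of $v^{\pm1}$ for such a $v$. This is the condition imposed in \cite{CSV}. Thus collapsing the separating walls and merging parallel ones turns a blow-up into the universal cover of a marked $\G$-complex of \cite{CSV}. All such complexes are blow-ups.
\end{remark}

A \emph{model} for $Y_F(X)$ is a free cocompact metric simplicial $F$-tree containing equivariant, pairwise disjoint, isometric copies of the pieces of $Y_F(X)$. We allow the pieces to be subdivided, and subdivide $X$ accordingly.

\begin{lemma}\label{replace}
Let $Y'$ be a model for $Y_F(X)$. Replacing each translate of $Y_F(X)\times Z_F$ by a copy of $Y'\times Z_F$ gives a blow-up $X'$ with $Y_F(X')=Y'$. The walls whose types are not conjugate to $F$ persist, with the same types.
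\end{lemma}

\begin{proof}
Delete from $X$ the open cells that meet a wall of type conjugate to $F$, and call the remaining components \emph{chambers}. The deleted walls are dual to a tree, in which those of any one type form a subtree. So $X$ is a tree of spaces whose vertex spaces are the chambers and the regions $R_{gFg^{-1}}$. They are glued along the translates of the convex subcomplexes $(\text{piece})\times Z_F$. Define $X'$ by gluing in $Y'\times Z_F$ along the same subcomplexes. It is CAT(0) by the gluing theorem \cite[II.11]{BH}.

A wall whose type is not conjugate to $F$ meets $R_F$, if at all, in one of two ways. Either it meets $R_F$ inside a single $(\text{piece})\times Z_F$, or it meets $R_F$ in the product of $Y_F(X)$ with a wall of $Z_F$. In both cases it connects the same parts of the same chambers in $X'$ as in $X$. So these walls keep their stabilizers and their crossings. A new wall in $Y'\times Z_F$ has stabilizer $F^\perp$ and crosses exactly the walls of $Z_F$. This proves (B1) and (B2).

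For (B3) we may ignore lengths. Suppose one model is obtained from another by collapsing an orbit of edges outside the pieces. The action stays free and the pieces stay disjoint, so the collapsed edge is not a loop of $\Theta_F$. By Lemma~\ref{collapse}, one of the two complexes satisfies (B3) if and only if the other does. The same holds for collapsing one half of a subdivided edge of a piece, since if that edge has type $E$, its halves are not loops of $\Theta_E$. It therefore suffices to join $Y'$ to $Y_F(X)$ by such collapses and their inverses.

Choose an equivariant map $Y'\to Y_F(X)$ that is the identity on the pieces, and subdivide to make it simplicial. By \cite{St}, it factors as finitely many edge collapses and folds, followed by an embedding. All the intermediate trees are models, because they map to a model. The embedding is undone by collapsing edges. Each fold identifies two edges in different orbits, at most one of which lies in a piece. Fold only their first halves. The resulting model collapses to the tree before the fold, by collapsing the common half, and to the tree after it, by collapsing the other two halves.
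\end{proof}

We now fix a very small action $(\Omega,\mu)$, with trees $Y_F$, and take $X_0$ and $\rho$ from Proposition~\ref{template}. We will build blow-ups $X_k$ and equivariant maps $\rho_k$ from the vertices of $X_0$ to those of $X_k$. Write $Y_F^k=Y_F(X_k)$. We say that $F$ is \emph{matched} once we have an $F$-equivariant isometric embedding $\iota_F$ of $Y_F$ into an ultralimit $Y_F^\omega$ of the $Y_F^k$ such that
\begin{enumerate}
\item[(M1)] $\iota_F(\pi_F\rho x)=(\pi_F\rho_kx)_k$ for every $F$-central vertex $x$ of $X_0$;
\item[(M2)] for every type $E\subsetneq F$, the map $\iota_F$ extends $\iota_E$, and $\iota_F(Y_F)\cap Y_E^\omega=\iota_E(Y_E)$.
\end{enumerate}
Condition (M2) implies that $\iota_F$ commutes with the projections to $Y_E$ and $Y_E^\omega$.

We start with $X_k=X_0$ and match the conjugacy classes of types equivariantly, in order of increasing rank. We keep the following true throughout.
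\begin{enumerate}
\item[(M3)] If $xy$ is an edge of $X_0$ of type $F$, the walls separating $\rho_kx$ from $\rho_ky$ have types contained in $F$. If $F$ is not yet matched, then $\rho_kx$ and $\rho_ky$ span an edge of type $F$, and this gives a bijection between the walls of type $F$ in $X_0$ and in $X_k$.
\end{enumerate}

Let $F$ be the next type to be matched. Until the end of Lemma~\ref{extend}, the letters $E,E'$ denote types properly contained in $F$; these are already matched.

Each vertex $x$ of $Y_F(X_0)$ gives \emph{marked points} $\pi_F\rho x\in Y_F$ and $x^k=\pi_F\rho_kx\in Y_F^k$, independent of the leaf in which we place $x$. By (M3), the pieces of $Y_F^k$ correspond to those of $Y_F(X_0)$, and each $x^k$ lies in the piece corresponding to that of $x$. If $x\in Y_E(X_0)$, then $x$ is $E$-central. Its marked points then lie in $Y_E$ and $Y_E^k$, by Lemma~\ref{trees}(3), and they correspond under $\iota_E$.

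Let $T$ be a separable $F$-tree containing equivariant copies of the marked points and of the trees $Y_E$. Call $T$ \emph{realizable} if there are models $T^k$ for the $Y_F^k$ and an equivariant isometric embedding $T\subset T^\omega$ that sends each marked point to $(x^k)_k$, restricts to $\iota_E$ on $Y_E$, and satisfies $T\cap Y_E^\omega=Y_E$. Our aim is to show that $Y_F$ is realizable.

The last condition says that $d(y,Y_E)=\lim_\omega d(y^k,Y_E^k)$ for $y=(y^k)_k\in T$. So realizability asks for the convergence of countably many numbers: the distances among the points of a countable dense invariant subset, which contains the marked points and is dense in each $Y_E$, and their distances to the $Y_E$. By a diagonal argument, $T$ is realizable as soon as any finitely many of these numbers can be approximated arbitrarily well for $\omega$-almost all $k$. In particular, realizability passes to limits in which these distances converge.

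Call a morphism $f:T\to Y_F$ \emph{admissible} if it has the following properties.
\begin{itemize}
\item $T$ is realizable, and is the union of the $Y_E$ and the convex hull of finitely many orbits.
\item $f$ is the identity on the marked points and on each $Y_E$.
\item $f$ is injective on $\Fix(g)$ for every $g\ne1$.
\end{itemize}

\begin{lemma}\label{start}
Every finite set $B\subset Y_F$ lies in the image of an admissible morphism $f:T_0\to Y_F$.
\end{lemma}

\begin{proof}
Give each edge of type $F$ in $Y_F^k$ the length $1/k$ plus the distance between the corresponding marked points of $Y_F$. For each $b\in B$, attach an orbit of extra edges at a marked point, with length $1/k$ plus the distance from that point to $b$. These trees are models. In their ultralimit, let $T_0$ be the union of the $Y_E$ and the limits of the edges just described. It is connected, because $Y_F(X_0)$ is, and each of its arcs is covered by finitely many of these subtrees. The interior of each edge is disjoint from all the other subtrees.

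An arc in $Y_E^\omega\cap Y_{E'}$ lies in $Y_{E\cap E'}^\omega$, by Lemma~\ref{trees}(4). So it lies in $Y_{E\cap E'}$, by (M2) for $E'$. It follows that $T_0\cap Y_E^\omega=Y_E$, and $T_0$ is realizable.

Define $f$ to be the identity on each $Y_E$ and the obvious isometry on each edge. We have just seen that these definitions agree on common arcs. Suppose $y\in Y_E\cap Y_{E'}$ in $T_0$. Form a closed path that runs in $Y_E$ from $y$ to a marked point, follows an edge path of $Y_F(X_0)$, and returns to $y$ in $Y_{E'}$. After subdivision it traverses each of its arcs an even number of times. So its image in $Y_F$ traverses almost every point an even number of times, and is closed. Hence $f$ is well defined.

An arc of $T_0$ fixed by $g\neq1$ shares an arc with some $Y_E$, so $g\in E$. Then $\Lambda_g\subset Y_E^\omega$, and so $\Fix(g)\subset Y_E$, where $f$ is injective.
\end{proof}

Call an arc of $T$ \emph{free} if its interior contains no branch point or marked point, meets no $Y_E$, and is disjoint from its translates by nontrivial elements.

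\begin{lemma}\label{findfold}
If an admissible morphism $f:T\to Y_F$ is not injective, it folds two arcs of which at least one is free.
\end{lemma}

\begin{proof}
Let $f$ fold arcs $I_1,I_2$ with initial point $x$. Choose a subtree $T'$, spanned by finitely many orbits that include the marked points, so that $T'$ contains $I_1\cup I_2$ and $T=T'\cup\bigcup Y_E$. Attach a loop at one point of each of these orbits. This embeds $T'$ in a minimal very small tree for a larger free group, to which we apply Theorem~\ref{levitt}(1). The nondegenerate vertex trees that meet $T'$ lie in $T'$, and their stabilizers lie in $F$. After shortening, each $I_i$ lies in a vertex tree or in an edge.

Consider an edge $e\subset T'$ with trivial stabilizer. The tree $Y_E\cap T'$ is non-empty and $E$-invariant. So if it meets the interior of $e$, it contains an arc of $e$ reaching an endpoint. By Lemma~\ref{trees}(4), the types $E$ reaching a given endpoint in this way are pairwise non-conjugate in $F$, so there are finitely many of them. After shortening again, an arc $I_i$ in an edge is therefore free, or contained in some $Y_E$, or fixed by a nontrivial element. Assume that neither arc is free.

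Suppose first that both arcs lie in edges. If $I_1\subset Y_E$ and $I_2\subset Y_{E'}$, then their image lies in $Y_{E\cap E'}$, and both arcs equal its copy in $T$. This is absurd. If $I_1\subset Y_E$ and $g\ne1$ fixes $I_2$, then $g\in E$ by Lemma~\ref{trees}(4), so $g$ fixes $I_1$ as well. If $g_1,g_2\ne1$ fix $I_1,I_2$, then both fix the image, so a common power fixes both arcs. These last two cases contradict the injectivity of $f$ on fixed sets.

Now suppose $I_1$ lies in a vertex tree $U$. The map $f$ is injective on $U$, so $I_2$ lies in an edge. There are an arc $J\subset I_1$ and an element $h\ne1$ stabilizing $U$ with $hJ\subset I_1$. The element $h$ does not fix $J$, so it does not fix $f(J)$. If $I_2\subset Y_E$, then $h\in E$ by Lemma~\ref{trees}(4). So $h$ carries a subarc of $I_2$ into $I_2$ without fixing it, which is impossible inside an edge. If $g\ne1$ fixes $I_2$, then $g$ and $hgh^{-1}$ both fix $hf(J)$. So $h$ lies in the maximal cyclic subgroup containing $g$, and fixes $f(J)$. This is again a contradiction.
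\end{proof}

\begin{lemma}\label{fold}
If an admissible morphism $f:T\to Y_F$ is not injective, it factors as $T\to\bar T\to Y_F$, where the first map is a surjective, non-injective morphism and the second is admissible.
\end{lemma}

\begin{proof}
Let $f$ fold $I_1=[x,x_1]$ and $I_2=[x,x_2]$, with $I_1$ free. After shortening, the orbit $Fx$ meets $I_1$ only in $x$. Any arc meets the interiors of only finitely many translates of $I_1$. So after shortening again, we are in one of two cases.

\emph{Case 1: $I_2$ misses the interiors of all translates of $I_1$.} Deleting these interiors expresses $T$ as a graph of actions over a simplicial tree $S$ with one orbit of edges and trivial edge stabilizers. Each component $U$ has a finitely generated stabilizer $F_U$. Form $\bar T$ by gluing the components together along $S$, identifying $gx_1$ with $gx_2$ for all $g\in F$. Sending $I_1$ to $I_2$ gives the required factorization. An element that fixes an arc of $\bar T$ stabilizes the components meeting that arc in subarcs, and a nontrivial element stabilizes at most one component. So the induced map to $Y_F$ is injective on fixed sets.

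We check that $\bar T$ is realizable. Let $T^k$ be models realizing $T$. The marked points and trees $Y_E$ belonging to one piece form a connected set that misses the deleted arcs. So each piece is assigned to a component $U$. For one $U$ in each orbit, choose a finite subset that represents all $F_U$-orbits of gluing points, and choose sequences in $T^k$ converging to its points. Let $U^k\subset T^k$ be the convex hull of the $F_U$-orbits of these points and of the pieces assigned to $U$. The group $F_U$ acts freely and cocompactly on $U^k$.

Join disjoint copies of the $U^k$ along $S$ by edges of length $1/k$, attached at the approximations of the gluing points. The result is a model. A distance in this model, between two points or from a point to some $Y_E^k$, is a sum of distances inside the $U^k$ and lengths of new edges, along a fixed path in $S$. So for points in the chosen orbits, these distances converge to those of $\bar T$. The finite subsets were arbitrary, so $\bar T$ is realizable.

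\emph{Case 2: $I_2=gI_1$ for some $g\ne1$ fixing $x$.} Replace $g$ by a generator of the maximal cyclic subgroup containing it. It fixes $x$ and the arc $f(I_1)$. If an initial subarc of $f(I_1)$ lies in $f(\Fix(g))$, then an initial subarc of $I_1$ is folded with an arc of $\Fix(g)$, and Case 1 applies.

Otherwise $f(I_1)$ meets $f(\Fix(g))$ only in $f(x)$. Since $g$ fixes no tripod in $Y_F$, the point $x$ is an endpoint of $\Fix(g)=\Lambda_g\cap T$, or is all of it. So the line $\Lambda_g\subset T^\omega$ contains an arc $I_3$, of the same length as $I_1$, that meets $T$ only in its initial point $x$.

The element $g$ lies in no $E$, since otherwise $f(I_1)\subset Y_E$ by Lemma~\ref{trees}(3), and the copy of this arc in $T$ would be fixed by $g$. By Lemma~\ref{trees}(4), the axis of $g$ in $T^k$ therefore overlaps each $Y_E^k$ in at most one period. So $\Lambda_g$ shares no arc with any $Y_E^\omega$. Nor does it share an arc with a different translate of itself. Hence $T\cup FI_3$ is realizable, and distinct translates of $I_3$ are disjoint outside $T$.

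Extend $f$ equivariantly by mapping $I_3$ onto $f(I_1)$. The extension is admissible, and Case 1 applies to $I_1$ and $I_3$. The resulting tree $\bar T$ is the image of $T$, because $I_1$ covers $I_3$.
\end{proof}

\begin{lemma}\label{extend}
The tree $Y_F$ is realizable.
\end{lemma}

\begin{proof}
Take $B$ and $f:T_0\to Y_F$ as in Lemma~\ref{start}. Consider the invariant pseudometrics $\delta\leq d_{T_0}$ for which $f$ induces an admissible morphism on the metric quotient $T_\delta$. We show that this set contains the infimum $\delta$ of any chain.

Since $T_0$ is separable, $\delta$ is the limit of a decreasing sequence $\delta_n$ from the chain. The space $T_\delta$ is connected and $0$-hyperbolic, so it is a tree. Infima commute, so $\delta_n(y,Y_E)\to\delta(y,Y_E)$, and $T_\delta$ is realizable. Every arc of $T_\delta$ is covered by the images of finitely many arcs of $T_0$ on which $f$ is isometric. So $f$ induces a morphism, and $T_\delta$ is the union of the $Y_E$ and the convex hull of finitely many orbits.

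Suppose this morphism folds two arcs fixed by $g\ne1$. After shortening, they lift to arcs $J_1,J_2\subset T_0$ on which $f$ is isometric. In $T_{\delta_n}$, the element $g$ moves the endpoints of $J_i$ by amounts tending to $0$. So for large $n$, the middle third of $J_i$ lies in the axis or fixed set of $g$, and the translation length of $g$ is small. But $g$ cannot translate along $J_i$, because $f$ is injective on $J_i$ and $g$ fixes $f(J_i)$. So $g$ fixes both midpoints in $T_{\delta_n}$. They have the same image in $Y_F$, so they coincide in $T_{\delta_n}$ and hence in $T_\delta$. This is a contradiction, so $\delta$ belongs to our set.

By Zorn's lemma there is a minimal $\delta$. By Lemma~\ref{fold}, the map $T_\delta\to Y_F$ is then an isometric embedding. So every finite subset of $Y_F$ lies in a realizable subtree, and $Y_F$ is realizable.
\end{proof}

\begin{proposition}\label{key}
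If $\G$ satisfies $(*)$, the length function of any very small action of $\AG$ is a limit of length functions of blow-ups.
\end{proposition}

\begin{proof}
We first complete the induction. Lemma~\ref{extend} gives models $T^k$ realizing $Y_F$. Insert them into the $X_k$ by Lemma~\ref{replace}. Every vertex of $X_k$ lies in a chamber, so $\rho_k$ is still defined. Realizability gives (M1) and (M2) for $F$.

A previously matched type $F'$ contains no conjugate of $F$, because of the order we chose. So every $F'$-leaf lies in a chamber and remains an $F'$-leaf. By (M3), $\rho_k$ sends $F'$-central vertices into such leaves. Thus $F'$ remains matched and still satisfies (M3). Edges of the other unmatched types also lie in chambers. The endpoints of an old edge of type $F$ lie in a single new $F$-leaf. So (M3) persists, and after finitely many steps every type is matched.

Now fix $g\in G$ and an edge path $x_0,\dots,x_r$ in $X_0$ from $o$ to $go$, whose edges have types $F_1,\dots,F_r$. Let $A_i\subset\W_{F_i}$ be the set of walls separating $\rho x_{i-1}$ from $\rho x_i$. Then $d(\rho o,g\rho o)$ is the measure of the symmetric difference of the $A_i$, so
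\[d(\rho o,g\rho o)=\sum_{\emptyset\neq J\subset\{1,\dots,r\}}(-2)^{|J|-1}\,\mu\Big(\bigcap_{i\in J}A_i\Big).\]
Put $F_J=\bigcap_{i\in J}F_i$. If $F_J=1$, the intersection is empty. Otherwise its measure is the length of
\[\bigcap_{i\in J}\,[\pi_{F_J}\rho x_{i-1},\,\pi_{F_J}\rho x_i]\subset Y_{F_J}.\]
By (M3), the same formulas hold in $X_k$. The vertices $x_{i-1}$ and $x_i$ are $F_i$-central, by Lemma~\ref{product}, and $\pi_{F_J}$ is $\pi_{F_i}$ followed by a projection. So by (M1) and (M2), $\iota_{F_J}$ takes the endpoints of these segments to the limits of the corresponding endpoints for $X_k$. Every term therefore converges along $\omega$, and
\[\lim_\omega d(\rho_ko,g\rho_ko)=d(\rho o,g\rho o).\]
Finally, $\ell(g)=d(x,g^2x)-d(x,gx)$ in every very small action, by Lemma~\ref{elements}(4). So the length functions of the $X_k$ converge to $\ell$ along $\omega$, and hence along a subsequence.
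\end{proof}

\begin{theorem}\label{main}
Let $\G$ satisfy $(*)$; for example, let $\G$ be homogeneous of any dimension. The closure of $\cO(\AG)$ in $\bbP^\infty$ is compact, and it consists exactly of the projectivized nonzero length functions of very small actions of $\AG$ on measured wall spaces.
\end{theorem}

\begin{proof}
By Proposition~\ref{template}, a nonzero very small length function has $M(\ell)>0$, so it can be scaled to have $M(\ell)=1$. Let $K\subset\R^G$ be the closure of the set of length functions of blow-ups with $M(\ell)=1$. By Proposition~\ref{limits}, $K$ is compact and consists of very small length functions. By Proposition~\ref{key} and the continuity of $M$, it contains every very small length function with $M(\ell)=1$. The image of $K$ in the Hausdorff space $\bbP^\infty$ is compact and contains $\cO(\AG)$ as a dense subset. So it is the closure of $\cO(\AG)$.
\end{proof}

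\section{Future Directions}

Without $(*)$, a new kind of crossing appears in the limit. Let
\[G=\langle a,b\mid ab=ba\rangle*\langle c,t_1,t_2,t_3,t_4\rangle,\]
and let $\varphi_k$ fix $a,b,c$ and conjugate $t_1,t_2,t_3,t_4$ by $c^k$, $c^ka^{k^2}$, $c^kb^{k^2}$, $c^ka^{k^2}b^{k^2}$ respectively. Mark the Salvetti complex by $\varphi_k$ and scale it by $k^{-2}$. The length functions converge to the sum of those of the free splittings
\[\langle a,b,c,t_1,t_3\rangle*\langle t_2,t_4\rangle\quad\text{and}\quad\langle a,b,c,t_1,t_2\rangle*\langle t_3,t_4\rangle.\]
Their walls cross, although they have trivial stabilizers. The crossing is what remains of a flat whose stabilizer has escaped to infinity. A description of the boundary for all graphs will have to say which such configurations occur.

Theorem~\ref{main} shows that the closure of the reduced space of \cite{CSV} consists of very small actions, but we have not determined which very small actions lie in it. We also have not shown that a very small action is determined by its length function, once the walls skewered by no element are discarded. The trees $Y_F$ offer an approach to both questions, and to the question of whether the compactification is contractible.

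Finally, there is the problem of describing limits of CAT(0) length functions, either for all minimal actions as in \cite{V} or for the Outer Space of the full group $Out(\AG)$ built in \cite{BCV}. In the latter space twists shear the product regions of Lemma~\ref{product}, so walls alone are unlikely to record the limits.

\end{document}
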